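\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Qcal}{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\supp}{supp}

\title{Normalized bound states with arbitrary masses\\ for nonlinear Schr\"odinger systems in bounded domains}
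\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For prescribed $\rho_1,\dots,\rho_d>0$, we look for functions $u_i\in H^1_0(\Omega)$ and numbers $\lambda_i\in\R$ such that
\[
-\Delta u_i+\lambda_iu_i=\partial_iG(u),\qquad \int_\Omega u_i^2\,dx=\rho_i,\qquad i=1,\dots,d.
\]
Here $\Omega\subset\R^N$ is a bounded Lipschitz domain and $G$ is an even $C^1$ function, homogeneous of degree $p+1$, with no sign condition. In the whole $L^2$-supercritical range $1+4/N<p<2^*-1$ we find infinitely many solutions for \emph{every} choice of the masses. This covers the three-dimensional Gross-Pitaevskii system with any number of components and any coupling matrix, for which the known results in the focusing regime need small masses. For $p=2^*-1$ we obtain a solution for all masses, and infinitely many if $G$ is $C^2$ with no nonzero critical point. For $p=1+4/N$ we obtain infinitely many solutions for almost all masses. The proofs combine a blow-up analysis of solutions with bounded Morse index, which uses no Liouville theorem, with a genus estimate for concentrated states.
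\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification.} 35Q55, 35J50, 35B45, 58E05}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, $d\ge2$ and $\rho=(\rho_1,\dots,\rho_d)\in(0,\infty)^d$. This paper is about the system
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u_i+\lambda_iu_i=\partial_iG(u)\quad\text{in }\Omega,\smallskip\\
\int_\Omega u_i^2\,dx=\rho_i,\qquad u_i\in H^1_0(\Omega),
\end{cases}
\qquad i=1,\dots,d,
\end{equation}
in the unknowns $u=(u_1,\dots,u_d)$ and $\lambda\in\R^d$. On the interaction we only assume that, for some $p>1$,
\begin{equation}\label{eq:G}
G\in C^1(\R^d),\qquad G(sz)=|s|^{p+1}G(z)\quad\text{for all }s\in\R,\ z\in\R^d.
\end{equation}
The model case is $G(z)=\frac1{p+1}\sum_{i,j}\beta_{ij}|z_iz_j|^{(p+1)/2}$, with $(\beta_{ij})$ a real symmetric matrix. For $p=3$ it gives
\begin{equation}\label{eq:GP}
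-\Delta u_i+\lambda_iu_i=\sum_{j=1}^d\beta_{ij}u_j^2u_i,\qquad \int_\Omega u_i^2\,dx=\rho_i,\qquad u_i\in H^1_0(\Omega).
\end{equation}

Problem \eqref{eq:GP} describes the standing waves $\Phi_j=e^{\mathrm{i}\lambda_jt}u_j$ of the coupled Gross-Pitaevskii equations
\[
\mathrm{i}\,\partial_t\Phi_j+\Delta\Phi_j+\sum_{l=1}^d\beta_{jl}|\Phi_l|^2\Phi_j=0,
\]
a model for a confined mixture of Bose-Einstein condensates. The evolution conserves the mass of each species, so it is natural to treat the masses as data and the chemical potentials as unknowns. Solutions of \eqref{eq:main} are then the critical points of
\[
\Ecal(u)=T(u)-P(u),\qquad T(u)=\frac12\int_\Omega|\nabla u|^2\,dx,\qquad P(u)=\int_\Omega G(u)\,dx,
\]
on the product of spheres
\[
\Mcal=\left\{u\in H:\ \|u_i\|_{L^2}^2=\rho_i,\ i=1,\dots,d\right\},\qquad H=H^1_0(\Omega;\R^d).
\]
When $p<1+4/N$, the Gagliardo-Nirenberg inequality makes $\Ecal$ coercive on $\Mcal$, and Lusternik-Schnirelmann theory gives infinitely many solutions for all masses. When $p>1+4/N$ and the interaction is focusing, $\Ecal$ is unbounded from below on $\Mcal$. In $\R^N$ one can then exploit dilations \cite{BJS,BS}, but these are not available in $\Omega$.

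For a single equation in a bounded domain the subject started with \cite{NTV14}. Pierotti and Verzini \cite{PV} then organized it around the Morse index. They showed that solutions of bounded index can blow up only at finitely many points, and deduced that their masses are bounded if $p\ge1+4/N$. They also related the min-max levels of the energy to the size of the $L^{p+1}$ norm on symmetric sets of given genus, under two constraints (on the mass and on the kinetic energy). Every mass is reached in \cite{PV} for rectangles, and for balls when $p<1+4/(N-1)$. Recently Soave \cite{So} treated the ball for all $p<2^*-1$; see also \cite{WY} for radial solutions with larger $p$, and \cite{GW} for metric graphs and higher order equations.

For systems in the supercritical regime, the closest results we know are the following.
\begin{itemize}
\item Noris, Tavares and Verzini \cite{NTV15,NTV19} find orbitally stable positive solutions for $d=2$; in \cite{NTV19} they are local minimizers, and $p=2^*-1$ is allowed. In the focusing case the masses have to be small.
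\item Liu, Song, Wu and Zou \cite{LSWZ} find any given number of sign-changing and semi-nodal solutions of \eqref{eq:GP}, again for small masses.
\end{itemize}
For Neumann conditions we refer to \cite{CLSZ}. These works leave open the basic question, which \cite{PV} does not address: \emph{is the system solvable when the masses are arbitrary?} The question does not reduce to a scalar one. Indeed, for generic couplings, solutions of \eqref{eq:GP} with proportional components account only for finitely many rays of masses.

We give a positive answer. If $G\in C^2$, the \emph{Morse index} $m(u)$ of a solution is the maximal dimension of a subspace of $H$ on which
\[
\Bcal(v)=\int_\Omega\Big(|\nabla v|^2+\sum_i\lambda_iv_i^2-D^2G(u)[v,v]\Big)dx
\]
is negative definite. We write $\bar m(u)$ for the maximal dimension of a subspace on which $\Bcal\le0$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:G} with $1+4/N<p<2^*-1$. For every $\rho\in(0,\infty)^d$, problem \eqref{eq:main} has infinitely many solutions. More precisely, there are $0<A_1<A_2$ and $k_0$ such that, for each integer $k\ge k_0$, some solution $u^k$ satisfies
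\[
A_1k^{2/N}\le\Ecal(u^k)\le A_2k^{2/N}.
\]
If $G\in C^2$, then in addition $m(u^k)\le k+d-1$ and $\bar m(u^k)\ge k-1$.
\end{theorem}

Both ideas of \cite{PV} enter the proof. The first is the blow-up analysis. In \cite{PV}, as in \cite{EP}, it relies on a lower bound for the multiplier and on Liouville theorems. Neither is at our disposal for sign-changing solutions of a system with indefinite $G$. We only keep the fact that instability concentrates at finitely many points, and to detect it we use the variations $v=\chi u$, with $\chi$ scalar. The resulting index makes sense even if $G\notin C^2$, as happens in the model case for $p<3$.

\begin{definition}\label{def:index}
The \emph{modulation index} $\iota(u)$ of a solution is the supremum of the dimensions of the spaces of compactly supported Lipschitz functions $\chi\colon\R^N\to\R$ on which
\[
\Qcal(\chi)=\int_\Omega\Big(|u|^2|\nabla\chi|^2-(p^2-1)G(u)\chi^2\Big)dx
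\]
is negative definite.
\end{definition}

We will see that $\iota(u)\le m(u)$ when $G\in C^2$.

\begin{theorem}\label{thm:compact}
Assume \eqref{eq:G} with $1+4/N<p<2^*-1$, and fix $\rho$, $b$ and $k$. The solutions $(u,\lambda)$ of \eqref{eq:main} with $\Ecal(u)\le b$ and $\iota(u)\le k$ form a compact subset of $H\times\R^d$.
\end{theorem}

The second idea is the comparison between genus and $L^{p+1}$ norm under two constraints. The states of $\Mcal$ with kinetic energy of order $k^{2/N}$ form a set of genus about $k$. We show that those whose potential energy has the same order form a set of genus $o(k)$, whatever the masses are. A deformation which keeps the energy under control and leads to collapse must cross this thin set, and a cycle of dimension $k-1$ is too large to do so. This produces finite min-max levels.

The method also reaches the two endpoints of the range of $p$.

\begin{theorem}\label{thm:sobolev}
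Assume \eqref{eq:G} with $N\ge3$ and $p=2^*-1$. Then \eqref{eq:main} has a solution for every $\rho\in(0,\infty)^d$. If moreover $G\in C^2$ and $\nabla G(z)\ne0$ for $z\ne0$, then for every $\rho$ there is a sequence of solutions with $|\lambda^k|\to+\infty$.
\end{theorem}

\begin{theorem}\label{thm:masscrit}
Assume \eqref{eq:G} with $p=1+4/N$, and let $\rho\in(0,\infty)^d$. For almost every $s>0$, problem \eqref{eq:main} with masses $s\rho$ has a sequence of solutions whose energies tend to $+\infty$.
\end{theorem}

\begin{corollary}
Let $(\beta_{ij})$ be any real symmetric matrix. Then \eqref{eq:GP} has
\begin{itemize}
\item infinitely many solutions for every $\rho$, if $N=3$;
\item a solution for every $\rho$ if $N=4$, and infinitely many provided that no principal submatrix of $(\beta_{ij})$ annihilates a vector with positive entries;
\item infinitely many solutions for almost every $\rho$ on each ray, if $N=2$.
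\end{itemize}
\end{corollary}

\begin{remark}
We do not know whether the exceptional null set in Theorem \ref{thm:masscrit}, or the additional assumptions for multiplicity in Theorem \ref{thm:sobolev}, can be removed. We make no claim on the sign of the components.
\end{remark}

Section \ref{sec:blow} contains the blow-up analysis and the proof of Theorem \ref{thm:compact}. The genus estimates are in Section \ref{sec:genus}. They are used in Section \ref{sec:minmax} to prove Theorems \ref{thm:main} and \ref{thm:masscrit}, while Theorem \ref{thm:sobolev} is proved in Section \ref{sec:crit}.

\medskip
\textbf{Notation.} We set $2^*=2N/(N-2)$ if $N\ge3$, $2^*=\infty$ otherwise, and $\bar\rho=\sum_i\rho_i$. Functions in $H$ are extended by zero to $\R^N$. The Dirichlet eigenvalues of $-\Delta$ in $\Omega$ are $\Lambda_1\le\Lambda_2\le\dots$, with eigenfunctions $\varphi_j$; recall that $\Lambda_j\ge cj^{2/N}$ \cite{LY}. For a closed symmetric set $A\subset\Mcal$, the Krasnoselskii genus $\gamma(A)$ is the least $n$ for which there is an odd continuous map $A\to\R^n\setminus\{0\}$; it is subadditive. The letters $c,C$ stand for positive constants which may vary from line to line.

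\section{Blow-up analysis of solutions with bounded modulation index}\label{sec:blow}

We need to work with the slightly more general problem
\begin{equation}\label{eq:t}
-t\Delta u_i+\lambda_iu_i=\partial_iG(u),\qquad u\in\Mcal,\qquad 1\le t\le2,
\end{equation}
whose energy is $\Ecal_t=tT-P$. The indices $m$, $\bar m$, $\iota$ are defined as before, with the factor $t$ in front of the gradient terms of $\Bcal$ and $\Qcal$. In this section every equation has a Sobolev-subcritical exponent. Since $|\nabla G(z)|\le C|z|^p$, the usual bootstrap shows that each solution belongs to $L^\infty$. Testing the equations with $u_i$ and using Euler's identity, we find
\begin{equation}\label{eq:nehari}
\lambda_i\rho_i=\int_\Omega\big(u_i\,\partial_iG(u)-t|\nabla u_i|^2\big),\qquad
2tT(u)+\sum_i\lambda_i\rho_i=(p+1)P(u).
\end{equation}

\begin{lemma}\label{lem:indices}
If $G\in C^2$ and $u$ solves \eqref{eq:t}, then $\iota(u)\le m(u)$.
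\end{lemma}
\begin{proof}
We have $|\nabla(\chi u)|^2=\nabla u\cdot\nabla(\chi^2u)+|u|^2|\nabla\chi|^2$ and $D^2G(u)[u,u]=p(p+1)G(u)$. Testing \eqref{eq:t} with $\chi^2u$ therefore gives $\Bcal(\chi u)=\Qcal(\chi)$. In particular, $\chi\mapsto\chi u$ is injective on any space where $\Qcal$ is negative definite.
\end{proof}

We call a vector field $X\in C^\infty_c(\R^N;\R^N)$ \emph{outward} if $\mathrm{id}+sX$ maps $\R^N\setminus\Omega$ into itself for all small $s>0$. Such fields give an inequality of Pohozaev type in which the multipliers do not appear.

\begin{lemma}\label{lem:poho}
If $u$ solves \eqref{eq:t} and $X$ is outward, then
\begin{equation}\label{eq:poho}
t\int_\Omega\sum_i\nabla u_i\cdot DX\,\nabla u_i\ \ge\ \frac{p-1}2\int_\Omega G(u)\dv X+\frac t4\int_\Omega|u|^2\,\Delta\dv X.
\end{equation}
\end{lemma}
\begin{proof}
For small $s>0$ the map $\mathrm{id}+sX$ is a diffeomorphism, and $u^s=u\circ(\mathrm{id}+sX)$ vanishes a.e.\ outside $\Omega$. As $\Omega$ is Lipschitz, $u^s\in H$. Let $F(z)=G(z)-\frac12\sum_i\lambda_iz_i^2$. The convexity of $T$ and the equation yield
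\[
t\big(T(u^s)-T(u)\big)\ge t\int_\Omega\nabla u\cdot\nabla(u^s-u)=\int_\Omega\nabla F(u)\cdot(u^s-u).
\]
We divide by $s$ and let $s\to0^+$. On the left we change variables. On the right, $(u^s-u)/s\to(X\cdot\nabla)u$ in $L^2$ and $u$ is bounded, so the limit is $\int X\cdot\nabla(F(u))=-\int F(u)\dv X$. Writing $\phi=\dv X$, we obtain
\[
t\int_\Omega\sum_i\nabla u_i\cdot DX\,\nabla u_i\ge\frac12\int_\Omega\phi\Big(t|\nabla u|^2+\sum_i\lambda_iu_i^2\Big)-\int_\Omega\phi\,G(u).
\]
To conclude, test \eqref{eq:t} with $\phi u$:
\[
\int_\Omega\phi\Big(t|\nabla u|^2+\sum_i\lambda_iu_i^2\Big)=(p+1)\int_\Omega\phi\,G(u)+\frac t2\int_\Omega|u|^2\Delta\phi.\qedhere
\]
\end{proof}

Next we construct an outward field which is a dilation near finitely many given points, and expands no faster anywhere else. The latter requirement is familiar from truncated virial identities \cite{OT}.

\begin{lemma}\label{lem:field}
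For every finite set $S\subset\overline\Omega$ there is an outward field $X$ such that $DX=I$ near $S$, and $\xi\cdot DX(x)\xi\le|\xi|^2$ for all $x,\xi\in\R^N$.
\end{lemma}
\begin{proof}
It suffices to treat one point, say $0$, with a field supported in an arbitrarily small ball $B_R$; one then adds fields with disjoint supports. For $r<R/2$, let $\eta\colon[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[r,\infty)$. The field $X_0(x)=\eta(|x|)x$ satisfies
\[
DX_0=\eta(|x|)I+\eta'(|x|)\frac{x\otimes x}{|x|}\le I.
\]
If $0\in\Omega$ we take $B_R\subset\Omega$ and $X=X_0$.

If $0\in\partial\Omega$, after a rotation and for $R$ small we have $\Omega\cap B_R=\{x\in B_R:x_N>g(x')\}$, where $g$ has Lipschitz constant $L$. Fix $\zeta\in C_c^\infty(B_R)$ with $\zeta\ge0$ and $\zeta=1$ on $B_{R/2}$. Then choose $r$ so small that $(1+L)r\|\nabla\zeta\|_\infty\le1$, and set
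\[
X=X_0-(1+L)r\,\zeta\,e_N.
\]
In $B_{R/2}$ we have $DX=DX_0$, and elsewhere the operator norm of $DX$ is at most $1$. Moreover, writing $X=(X',X_N)$,
\[
X_N+L|X'|=\eta(|x|)\,(x_N+L|x'|)-(1+L)r\zeta\le0.
\]
Hence $x_N\le g(x')$ implies $x_N+sX_N\le g(x')-sL|X'|\le g(x'+sX')$, and $X$ is outward.
\end{proof}

We can now exclude blow-up. In view of Section \ref{sec:crit}, we let the exponent vary.

\begin{proposition}\label{prop:bound}
Let $G_n$ satisfy \eqref{eq:G} with exponents $p_n<2^*-1$, where $p_n\to p\in(1+4/N,\infty)$, and let $\nabla G_n$ be uniformly bounded on the unit sphere. Let $(u_n,\lambda_n)$ solve \eqref{eq:t} with $G=G_n$ and $t=t_n\in[1,2]$. If the corresponding energies and indices satisfy
\[
\Ecal_{t_n}(u_n)\le b,\qquad\iota(u_n)\le k,
\]
then $(u_n,\lambda_n)$ is bounded in $H\times\R^d$.
\end{proposition}
\begin{proof}
By \eqref{eq:nehari} and the Sobolev inequality it is enough to bound $T(u_n)$. Suppose that $T(u_n)\to+\infty$ along a subsequence.

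Say that $u_n$ is \emph{stable} in an open ball $B\subset\R^N$ if its form $\Qcal_n$ is nonnegative on the Lipschitz functions with compact support in $B$. Consider the balls with rational center and radius. By a diagonal argument we may assume that each of them is either \emph{good} ($u_n$ is stable there for all large $n$) or \emph{bad} ($u_n$ is unstable there for all large $n$). Let $S$ be the set of points of $\overline\Omega$ which lie in no good ball. Then $S$ has at most $k$ points: otherwise there would be $k+1$ disjoint bad balls, and $\iota(u_n)\ge k+1$ for large $n$.

Let $B$ be a good ball and $0\le f\in C_c^\infty(B)$. By Taylor's formula $|\nabla f|^2\le2\|D^2f\|_\infty f$. Thus $\chi=\sqrt f$ is Lipschitz, with $|\nabla\chi|^2\le\frac12\|D^2f\|_\infty$, and $\Qcal_n(\chi)\ge0$ gives
\begin{equation}\label{eq:local}
(p_n^2-1)\int_\Omega f\,G_n(u_n)\le\bar\rho\,\|D^2f\|_\infty\qquad\text{for large }n.
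\end{equation}
Now let $X$ be the field associated with $S$ by Lemma \ref{lem:field} (with $X=0$ if $S$ is empty). The function $f=N-\dv X$ is smooth, nonnegative, and vanishes near $S$. The compact set $\overline\Omega\cap\supp f$ is therefore covered by finitely many good balls. A partition of unity and \eqref{eq:local} show that
\[
\int_\Omega(N-\dv X)\,G_n(u_n)\le C,
\]
with $C$ independent of $n$. We insert this in \eqref{eq:poho}. The left hand side there is at most $2t_nT(u_n)$, and the last term is bounded because the masses are fixed. Consequently
\[
t_nT(u_n)\ge\frac{N(p_n-1)}4\int_\Omega G_n(u_n)-C\ge\frac{N(p_n-1)}4\big(t_nT(u_n)-b\big)-C.
\]
Since $N(p-1)/4>1$, the sequence $T(u_n)$ is bounded, a contradiction.
\end{proof}

Finally, we collect the facts needed to pass to the limit in bounded sequences. Let $H_n=(\spann\{\varphi_1,\dots,\varphi_n\})^d$. By a \emph{solution in $H_n$} we mean a function $u\in\Mcal\cap H_n$ which satisfies \eqref{eq:t} against test functions in $H_n$. Its indices $m$, $\bar m$ are those of $\Bcal|_{H_n}$.

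\begin{lemma}\label{lem:limit}
Fix $1<p<2^*-1$. Let $t_n\to t$, and let $G_n\to G$ in $C^1_{\mathrm{loc}}$, all satisfying \eqref{eq:G}. Let $(u_n,\lambda_n)$ solve \eqref{eq:t} with data $t_n$, $G_n$, either all in $H$ or each in $H_{j_n}$ with $j_n\to\infty$. If $T(u_n)$ is bounded, then a subsequence converges in $H\times\R^d$ to a solution $(u,\lambda)$ with data $t$, $G$. Along it the energies converge, and:
\begin{enumerate}
\item for solutions in $H$, $\iota(u)\le\liminf\iota(u_n)$;
\item if $G_n=G\in C^2$, then $m(u)\le\liminf m(u_n)$ and $\bar m(u)\ge\limsup\bar m(u_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identities \eqref{eq:nehari} hold in both cases, so $\lambda_n$ is bounded. Along a subsequence, $\lambda_n\to\lambda$ and $u_n\to u$ weakly in $H$ and strongly in $L^{p+1}$. Thus $u\in\Mcal$, and $u$ solves \eqref{eq:t} because $\bigcup_jH_j$ is dense. The second identity in \eqref{eq:nehari} gives $T(u_n)\to T(u)$, whence the strong convergence. Claim 1 holds because $|u_n|^2\to|u|^2$ and $G_n(u_n)\to G(u)$ in $L^1$.

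In case 2, $D^2G(u_n)\to D^2G(u)$ in $L^{(p+1)/(p-1)}$, so the forms $\Bcal_n$ converge to $\Bcal$ in norm on $H$. Together with the density of $\bigcup_jH_j$, this gives the inequality for $m$. Moreover, $\Bcal$ is a compact perturbation of a coercive form, hence coercive on a subspace of codimension $\bar m(u)$. For large $n$ the form $\Bcal_n$ is coercive on the same subspace, so that $\bar m(u_n)\le\bar m(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Apply Proposition \ref{prop:bound} and Lemma \ref{lem:limit} with $G_n=G$ and $t_n=1$.
\end{proof}

\section{Genus estimates with two constraints}\label{sec:genus}

In this section we fix a finite exponent $2<q\le2^*$ and study the $L^q$ norm on the sets $\{u\in\Mcal:T(u)\le R\}$. Constants may depend on $\Omega$, $d$, $\rho$ and $q$. The first lemma says that this norm is large only on a set of small genus. Its proof uses sparse approximation, in the spirit of nonlinear widths \cite{DHM}, and a dyadic refined Sobolev inequality (cf.\ \cite{GMO}) obtained by Hedberg's argument \cite{He}.

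\begin{lemma}\label{lem:thin}
There is $C_1$ such that, for all $R,\tau>0$, every closed symmetric set
\[
A\subset\Big\{u\in\Mcal:\ T(u)\le R,\ \int_\Omega|u|^q>C_1(1+\tau^{q-2}R)\Big\}
\]
satisfies $\gamma(A)\le C_1(\sqrt R/\tau)^{N(q-2)/q}$.
\end{lemma}
\begin{proof}
Let $\sigma=2/(q-2)$ and $r=N/(1+\sigma)=N(q-2)/q$, and note that $r\le2$. Fix a cube $Q_0\supset\Omega$. For a dyadic subcube $Q\ne Q_0$, denote by $h_Q$ its side, by $\hat Q$ its parent and by $(\cdot)_Q$ the average on $Q$. Consider the continuous linear functionals
\[
L_{Q,i}(u)=h_Q^\sigma\big((u_i)_Q-(u_i)_{\hat Q}\big).
\]
Let $u\in\Mcal$ with $T(u)\le R$, and let $g$ be the dyadic maximal function of $|\nabla u|$ in $Q_0$, so that $\int_{Q_0}g^2\le CR$. The Poincar\'e inequality in $\hat Q$ gives
\begin{equation}\label{eq:coeff}
|L_{Q,i}(u)|\le Ch_Q^{1+\sigma}g(x)\qquad\text{for all }x\in Q.
\end{equation}
We call the pair $(Q,i)$ \emph{active} if $|L_{Q,i}(u)|>\tau$.

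First we count the active pairs. If $(Q,i)$ is active and $x\in Q$, then $h_Q^{-N}\le C(g(x)/\tau)^r$ by \eqref{eq:coeff}. Summing a geometric series and using H\"older's inequality, we see that their number is
\begin{equation}\label{eq:count}
\int_{Q_0}\ \sum_{(Q,i)\text{ active},\ Q\ni x}h_Q^{-N}\,dx\le C\int_{Q_0}(g/\tau)^r\le C(\sqrt R/\tau)^r.
\end{equation}

Suppose next that no pair is active. By the Lebesgue differentiation theorem and \eqref{eq:coeff}, for a.e.\ $x\in Q_0$,
\[
|u(x)-(u)_{Q_0}|\le C\sum_{Q\ni x}\min\{\tau h_Q^{-\sigma},\,h_Qg(x)\}\le C\tau^{1-2/q}g(x)^{2/q},
\]
where we have split the sum at $h_Q^{1+\sigma}=\tau/g(x)$. Since $|(u)_{Q_0}|\le C$ on $\Mcal$, it follows that $\int_\Omega|u|^q\le C(1+\tau^{q-2}R)$.

Thus, if $C_1$ is large, every $u\in A$ has at least one and at most $n$ active pairs, where $n$ is the integer part of $C_1(\sqrt R/\tau)^r$. Enumerate the functionals as $(L_l)_{l\ge1}$. Choose an odd continuous $\theta\colon\R\to[-1,1]$ which vanishes exactly on $[-\tau,\tau]$, and set
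\[
\Psi(u)=\sum_{l\ge1}2^{-l}\,\theta(L_l(u))\,\big(1,l^{-1},\dots,l^{-(n-1)}\big)\in\R^n.
\]
The series converges uniformly, so $\Psi$ is odd and continuous. Any $n$ of the vectors $(1,l^{-1},\dots,l^{-(n-1)})$ are linearly independent (Vandermonde). Hence $\Psi$ does not vanish on $A$.
\end{proof}

In the opposite direction, $\Mcal$ contains large symmetric families of states which do not concentrate at all. Because $G$ may be negative, we need to control their $L^q$ norm as well as their kinetic energy.

\begin{lemma}\label{lem:sphere}
There is $C_2$ such that, for every $k\ge2$, some odd continuous map $h\colon\sphere^{k-1}\to\Mcal$ satisfies
\[
T(h(y))\le C_2k^{2/N},\qquad\|h(y)\|_{L^\infty}\le C_2\qquad\text{for all }y\in\sphere^{k-1}.
\]
\end{lemma}
\begin{proof}
The domain contains $2k$ disjoint cubes of side $ck^{-1/N}$. Rescaling a fixed bump function to each of them, we obtain $\psi_1,\dots,\psi_{2k}\in C_c^\infty(\Omega)$ with disjoint supports and
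\[
0\le\psi_j\le1,\qquad\|\psi_j\|_{L^2}^2\ge c/k,\qquad\|\nabla\psi_j\|_{L^2}^2\le Ck^{2/N-1}.
\]
For $y\in\sphere^{k-1}$ the polynomial $\pi_y(s)=\sum_{l=1}^ky_ls^{l-1}$ has at most $k-1$ zeros. The $k$-th largest of the numbers $|\pi_y(1)|,\dots,|\pi_y(2k)|$ is therefore positive. Being continuous in $y$, it is bounded below by some $\delta=\delta(k)>0$. Set
\[
w_y=\sum_{j=1}^{2k}\max\{-1,\min\{1,\pi_y(j)/\delta\}\}\,\psi_j.
\]
All the coefficients lie in $[-1,1]$, and at least $k$ of them are $\pm1$. So $|w_y|\le1$, $\|w_y\|_{L^2}^2\ge c$ and $\|\nabla w_y\|_{L^2}^2\le Ck^{2/N}$. We take $h(y)=(\sqrt{\rho_1},\dots,\sqrt{\rho_d})\,w_y/\|w_y\|_{L^2}$.
\end{proof}

Given $K>0$, we will use the following majorant of the potential energy:
\[
W(u)=1+K\int_\Omega(1+|u|^q)\,dx.
\]

\begin{proposition}\label{prop:geometry}
There are $0<A_1<A_2$ and $k_0\ge4$, depending only on $\Omega,d,\rho,q,K$, such that the following holds for $k\ge k_0$, $a=A_1k^{2/N}$ and $b=A_2k^{2/N}$.
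\begin{enumerate}
\item There is an odd continuous map $h\colon\sphere^{k-1}\to\Mcal$ with $2T+W<b-1$ on its image.
\item Each of the sets
\[
\Ccal=\{u\in\Mcal:T(u)\le3b,\ W(u)\ge a\},\qquad\Lcal=\{u\in\Mcal:T(u)\le2a\}
\]
has genus at most $(k-1)/3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{lem:sphere} gives the first claim for a large $A_2$, which we fix. Let $j$ be the number of eigenvalues not exceeding $4a/\bar\rho$. The orthogonal projection onto $H_j$ does not vanish on $\Lcal$. Hence $\gamma(\Lcal)\le dj\le CA_1^{N/2}k$, and we fix $A_1<A_2$ so that this is at most $k/4$.

Finally, define $\tau$ by $3A_2C_1\tau^{q-2}=A_1/(2K)$. For $k$ large and $u\in\Ccal$,
\[
\int_\Omega|u|^q\ge\frac{a-1}K-|\Omega|>C_1+\frac a{2K}=C_1(1+3b\,\tau^{q-2}).
\]
Lemma \ref{lem:thin} with $R=3b$ yields $\gamma(\Ccal)\le Ck^{1-2/q}$, and the second claim follows for $k_0$ large.
\end{proof}

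\section{Min-max principles on the product of \texorpdfstring{$L^2$}{L2} spheres}\label{sec:minmax}

In this section $G$ satisfies \eqref{eq:G} with $1<p<2^*-1$. We fix a finite $q$ and a number $K$ such that
\begin{equation}\label{eq:qK}
p+1\le q\le2^*,\qquad\max_{|z|=1}|G(z)|<K,
\end{equation}
so that $|P|\le W-1$. We also fix $k\ge k_0$, and take $a$, $b$, $h$ from Proposition \ref{prop:geometry}.

We solve \eqref{eq:t} for almost every $t$ by Struwe's monotonicity trick \cite{St,Je}, keeping track of the Morse index. For normalized solutions, the scheme combining this trick with index bounds and blow-up analysis is due to \cite{CJS,BCJS}; its use along a family of approximating problems appears in \cite{BR}. We argue in finite dimension, where classical Morse theory \cite{Mi} is enough.

The set $\Mcal_n=\Mcal\cap H_n$ is a compact smooth manifold on which $u\mapsto-u$ acts freely. Project $h$ onto $H_n$ and normalize each component. For $n$ large this gives odd maps $h_n\colon\sphere^{k-1}\to\Mcal_n$ which converge to $h$ uniformly in $H$. From now on, $n$ is so large that
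\begin{equation}\label{eq:hn}
2T+W<b-1\qquad\text{on }h_n(\sphere^{k-1}).
\end{equation}

\begin{lemma}\label{lem:finite}
Let $\tilde P$ be a smooth even function on $\Mcal_n$ with $|\tilde P|\le W$, such that $f_t=tT-\tilde P$ is a Morse function for a.e.\ $t\in(1,2)$. Then there is a nondecreasing function $c\colon[1,2]\to[a,b]$ such that, for a.e.\ $t$, $f_t$ has a critical point $u\in\Mcal_n$ of index $k-1$ with
\[
f_t(u)=c(t),\qquad T(u)=c'(t).
\]
\end{lemma}
\begin{proof}
For a symmetric set $Y\subset\Mcal_n$ we write $Y^*=Y/\{\pm1\}$. We use singular homology and cohomology with coefficients in $\Z_2$. Let $\omega\in H^1(\Mcal_n^*)$ be the characteristic class of the double covering. By naturality, $\omega^j$ vanishes on $Y^*$ whenever there is an odd continuous map $Y\to\R^j\setminus\{0\}$.

Let $\Ocal=\{u\in\Mcal_n:f_1(u)<b\}$. By \eqref{eq:hn}, $h_n$ induces a map $\R\mathrm{P}^{k-1}\to\Ocal^*$. Let $z\in H_{k-1}(\Ocal^*)$ be the image of the fundamental class. For $t\ge1$ and $\ell<b$ we have $\{f_t\le\ell\}\subset\Ocal$, so we can define
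\[
c(t)=\inf\Big\{\ell<b:\ z\text{ lies in the image of }H_{k-1}(\{f_t\le\ell\}^*)\to H_{k-1}(\Ocal^*)\Big\}.
\]
This function is nondecreasing, and $c(t)\le b-1$ by \eqref{eq:hn}.

\emph{Step 1: $c(t)\ge a$.} Let $j$ be the integer part of $(k-1)/3$. We cover $\Ocal$ by the open sets
\[
U=\Ocal\cap\{T<3b\},\qquad V=\Ocal\cap\{T>2b\}.
\]
On $U\cap V$ we have $W\ge\tilde P>T-b>b>a$. Hence $U\cap V\subset\Ccal$, and $\omega^j$ vanishes on $(U\cap V)^*$. The Mayer-Vietoris sequence provides $\xi\in H^j(\Ocal^*)$ with
\[
\xi|_{U^*}=\omega^j,\qquad\xi|_{V^*}=0.
\]
Let $\kappa=\xi\smile\omega^{k-1-j}$. The map $h_n$ takes values in $U$, where $\kappa=\omega^{k-1}$. Being odd, it pulls $\omega$ back to the generator of $H^1(\R\mathrm{P}^{k-1})$. Therefore $\langle\kappa,z\rangle=1$.

Now consider $Y=\{f_1<a\}\subset\Ocal$. At a point of $Y$, either $T\le2a$ or $W\ge\tilde P>T-a>a$. So $Y\cap U\subset\Lcal\cup\Ccal$, a set of genus at most $2j\le k-1-j$. It follows that $\omega^{k-1-j}$ vanishes on $(Y\cap U)^*$, while $\xi$ vanishes on $(Y\cap V)^*$. These two open sets cover $Y^*$, so the product $\kappa$ vanishes on $Y^*$. Thus $z$ does not come from $H_{k-1}(Y^*)$. As $\{f_t\le\ell\}\subset Y$ for $\ell<a$, we conclude that $c(t)\ge a$.

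\emph{Step 2: if $f_t$ is Morse, it has a critical point of index $k-1$ at level $c(t)$.} Indeed, $f_t$ induces a Morse function on the compact manifold $\Mcal_n^*$. If the claim were false, for small $\delta>0$ we would have
\[
H_{k-1}\big(\{f_t\le c(t)+\delta\}^*,\{f_t\le c(t)-\delta\}^*\big)=0.
\]
Then $z$ would come from $\{f_t\le c(t)-\delta\}^*$, against the definition of $c(t)$.

\emph{Step 3: conclusion.} For a.e.\ $t$, the function $f_t$ is Morse and $c$ is differentiable at $t$. Fix such a $t$. For $s$ near $t$, $f_s$ is also Morse, and its critical points form finitely many smooth branches, each of constant index. Along any such branch $u(s)$,
\[
\frac d{ds}f_s(u(s))=T(u(s)).
\]
By Step 2, one branch of index $k-1$ satisfies $f_s(u(s))=c(s)$ along a sequence $s\to t$, $s\ne t$. Hence $f_t(u(t))=c(t)$, and comparing difference quotients we get $T(u(t))=c'(t)$.
\end{proof}

\begin{proposition}\label{prop:ae}
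There is a measurable $\Theta\colon(1,2)\to[0,\infty]$ with $\int_1^2\Theta\le b$ such that, for a.e.\ $t\in(1,2)$, problem \eqref{eq:t} has a solution satisfying
\begin{equation}\label{eq:ae}
a\le\Ecal_t(u)\le b,\qquad T(u)\le\Theta(t)
\end{equation}
and $\iota(u)\le k+d-1$. If $G\in C^2$, this solution also satisfies
\begin{equation}\label{eq:morse}
m(u)\le k+d-1,\qquad\bar m(u)\ge k-1.
\end{equation}
\end{proposition}
\begin{proof}
We pass to the limit three times, always using the following observation. If $\Theta_l\ge0$ and $\int_1^2\Theta_l\le b$, then $\Theta=\liminf_l\Theta_l$ obeys the same bound by Fatou's lemma. For a.e.\ $t$ we can then select a subsequence, depending on $t$, along which $\Theta_l(t)\to\Theta(t)<\infty$.

Assume first that $G\in C^2$, and fix $n$. We claim that $P|_{\Mcal_n}$ is the $C^2$ limit of functions $\tilde P_l$ to which Lemma \ref{lem:finite} applies. To see this, approximate $P$ by a smooth even function, and add $\langle Au,u\rangle_{L^2}$, where $A$ is a small symmetric operator on $H_n$. For $u\ne0$ the map $A\mapsto Au$ is onto $H_n$. By parametric transversality, for each $t$ the resulting $f_t$ is Morse for a.e.\ $A$. By Fubini's theorem, a.e.\ $A$ works for a.e.\ $t$. Since $|P|\le W-1$, the claim follows.

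Let $c_l$ be the corresponding functions; by monotonicity $\int_1^2c_l'\le b$. We use the observation with $\Theta_l=c_l'$, and call $\Theta^{(n)}$ the lower limit. As $\Mcal_n$ is compact, for a.e.\ $t$ we obtain a critical point of $\Ecal_t|_{\Mcal_n}$, that is, a solution in $H_n$, which satisfies \eqref{eq:ae} with $\Theta^{(n)}$. Its Hessian has at most $k-1$ negative eigenvalues and at least $k-1$ nonpositive ones. This Hessian is the restriction of $\Bcal$ to the tangent space of $\Mcal_n$, which has codimension $d$ in $H_n$. So \eqref{eq:morse} holds in $H_n$.

Next we let $n\to\infty$ and apply the observation to $\Theta^{(n)}$. Lemma \ref{lem:limit} gives, for a.e.\ $t$, a solution in $H$ satisfying \eqref{eq:ae} and \eqref{eq:morse}. By Lemma \ref{lem:indices}, $\iota(u)\le k+d-1$.

Finally, let $G$ be only $C^1$. Approximate its restriction to the unit sphere in $C^1$ by smooth even functions, and extend these by homogeneity. We get $G_l\in C^2(\R^d)$ satisfying \eqref{eq:G} and \eqref{eq:qK}, with $G_l\to G$ in $C^1_{\mathrm{loc}}$. The proposition holds for each $G_l$ with the same $a$ and $b$. One more application of the observation and of Lemma \ref{lem:limit} concludes the proof.
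\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k\ge k_0$. Choose $t_n\to1^+$ for which Proposition \ref{prop:ae} provides solutions $u_n$. Their energies lie in $[a,b]$ and $\iota(u_n)\le k+d-1$, so they are bounded by Proposition \ref{prop:bound}. By Lemma \ref{lem:limit}, a subsequence converges to a solution $u^k$ of \eqref{eq:main} with
\begin{equation}\label{eq:final}
A_1k^{2/N}\le\Ecal(u^k)\le A_2k^{2/N},\qquad\iota(u^k)\le k+d-1,
\end{equation}
which satisfies \eqref{eq:morse} if $G\in C^2$. Since $\Ecal(u^k)\to+\infty$, infinitely many of these solutions are distinct.
\end{proof}

\begin{remark}\label{rem:uniform}
The constants $A_1$, $A_2$, $k_0$ in \eqref{eq:final} depend on $G$ and $p$ only through the numbers $q$ and $K$ chosen in \eqref{eq:qK}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:masscrit}]
For a.e.\ $t\in(1,2)$ the conclusion of Proposition \ref{prop:ae} holds for all $k\ge k_0$ simultaneously. If $u$ solves \eqref{eq:t}, then $v=t^{-1/(p-1)}u$ solves \eqref{eq:main} with multipliers $\lambda/t$ and masses $t^{-N/2}\rho$, and $\Ecal(v)=t^{-(p+1)/(p-1)}\Ecal_t(u)$. This proves the statement for a.e.\ $s\in(2^{-N/2},1)$. It remains to replace $\rho$ with $2^{lN/2}\rho$, $l\in\Z$.
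\end{proof}

\section{Results at the Sobolev critical exponent}\label{sec:crit}

Here $N\ge3$ and $p=2^*-1$. We approach the critical exponent from below. Energy may be lost in the limit, but the masses are not, because $H$ is compactly embedded in $L^2$.

To tell the limits apart we estimate the Morse index as Bahri and Lions \cite{BL} and Tanaka \cite{Ta} did, through the Cwikel-Lieb-Rozenblum inequality (see \cite{LY}). It states that, for $N\ge3$ and $0\le V\in L^{N/2}(\Omega)$, any subspace of $H^1_0(\Omega)$ on which $\int_\Omega(|\nabla v|^2-Vv^2)$ is negative definite has dimension at most $C_N\int_\Omega V^{N/2}$. For $\R^d$-valued functions the bound is multiplied by $d$.

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
Let $1+4/N<p_n<p$ with $p_n\to p$, and set $G_n(z)=|z|^{p_n-p}G(z)$, $G_n(0)=0$. These functions satisfy \eqref{eq:G} with exponent $p_n$, and \eqref{eq:qK} with $q=2^*$ and a common $K$. Moreover $\nabla G_n\to\nabla G$ locally uniformly. By Remark \ref{rem:uniform}, we can fix $k\ge k_0$ and find solutions $(u_n,\lambda_n)$ of the problems with $G_n$ which satisfy \eqref{eq:final}, with constants independent of $n$.

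By Proposition \ref{prop:bound}, along a subsequence $\lambda_n\to\lambda^k$ and $u_n\to u^k$ weakly in $H$, strongly in $L^2$ and a.e. In particular $u^k\in\Mcal$. Since $|\nabla G_n(z)|\le C(1+|z|^p)$, the sequence $\nabla G_n(u_n)$ is bounded in $L^{2^*/p}$. It converges a.e., hence weakly, to $\nabla G(u^k)$. Thus $(u^k,\lambda^k)$ solves \eqref{eq:main}, which proves the first assertion.

Assume now that $G\in C^2$ and $\nabla G\ne0$ away from the origin. In the rest of the proof $n$ is large, and the constants depend neither on $n$ nor on $k$. By \eqref{eq:nehari} and \eqref{eq:final},
\[
(p_n-1)T(u_n)\le(p_n+1)A_2k^{2/N}+\bar\rho\,|\lambda_n|.
\]
The map $Z(z)=|z|^{1-p}\nabla G(z)$, $Z(0)=0$, is homogeneous of degree one and $C^1$ away from the origin, hence Lipschitz. On the unit sphere, $Z\cdot\nabla G_n\to|\nabla G|^2>0$ uniformly, so that $Z(z)\cdot\nabla G_n(z)\ge c|z|^{p_n+1}$. Testing the system with $Z(u_n)\in H$, we infer
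\begin{equation}\label{eq:Lp}
\int_\Omega|u_n|^{p_n+1}\le C\big(T(u_n)+|\lambda_n|\big)\le C\big(k^{2/N}+|\lambda_n|\big).
\end{equation}

On the other hand, $G_n\in C^2$ and $|D^2G_n(z)|\le C|z|^{p_n-1}$. By Theorem \ref{thm:main} we have $\bar m(u_n)\ge k-1$. Therefore the form
\[
\int_\Omega\big(|\nabla v|^2-V_n|v|^2\big),\qquad V_n=1+|\lambda_n|+C|u_n|^{p_n-1},
\]
is negative definite on a subspace of $H$ of dimension $k-1$. As $N(p_n-1)/2\le p_n+1$, the Cwikel-Lieb-Rozenblum inequality and \eqref{eq:Lp} give
\[
k-1\le C\Big(1+|\lambda_n|^{N/2}+\int_\Omega|u_n|^{p_n+1}\Big)\le C\big(k^{2/N}+|\lambda_n|^{N/2}\big).
\]
We let $n\to\infty$. Since $2/N<1$, we conclude that $|\lambda^k|\ge ck^{2/N}$ for all large $k$. By \eqref{eq:nehari} a solution determines its multipliers, so infinitely many of the $u^k$ are distinct.
\end{proof}

\end{document}
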